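# When empirical Bayes and full Bayes agree in variable selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines when the empirical-Bayes and fully Bayesian posteriors over regression models agree as the number $m$ of candidate variables grows, a question left open by Scott and Berger (2010). For independent normal coefficient priors, known error variance and an arbitrary design $X$, suitably scaled, their Kullback–Leibler divergence vanishes in probability at every inclusion probability if and only if $\operatorname{tr}(I+X'X)^{-1}=o(m)$. More precisely, there is a sharp threshold in the inclusion probability. Below it the posteriors merge. Above it no plug-in estimate approximates full Bayes, and we find the order of the divergence. For orthogonal designs we give its exact asymptotic value. We also prove merging under the default $g$-prior and the Zellner–Siow prior, with unknown variance, barring extreme collinearity.

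## 1. Introduction

In Bayesian variable selection, each of $m$ variables is commonly included with an unknown probability $p$. Empirical Bayes (EB) estimates $p$ by marginal maximum likelihood [George and Foster (2000)], whereas full Bayes (FB) integrates it out. Scott and Berger (2010) showed that the two can differ even asymptotically. The ratio of the FB to the EB prior probability of a model of nearly the true size is $O(m^{-1/2})$ (their Theorem 5.5), and the expected Kullback–Leibler (KL) divergence between the posteriors is infinite (their Theorem 5.3).

Neither result says whether the posteriors differ for typical data. The first concerns priors, and the second rests on the possibly very rare event $\hat p=0$. Scott and Berger defined KL convergence in probability to address this point, and left its characterization open.

Our first objective is to give that characterization for independent normal priors, with no assumption on the rank, conditioning or dimensions of the design (Theorem 4.1 and Corollary 4.2). The deciding quantity is the proportion of coefficients that would remain poorly determined if the true model were revealed.

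Our second objective is to measure the discrepancy. We find its order for general designs, and its exact asymptotic value for orthogonal ones (Theorem 3.2). Under the default priors used by Scott and Berger it usually vanishes (Theorem 4.6), despite its infinite expectation.

Petrone, Rousseau and Scricciolo (2014) and Rizzelli, Rousseau and Petrone (2024) studied merging of EB and Bayes posteriors. Their total-variation results concern parametric models of fixed dimension. Bogdan, Ghosh and Tokdar (2008) and Castillo and Mismer (2018) studied EB testing and estimation in sequence models. The closest result we know in growing dimension is due to Lee and Deb (2026). For designs with independent entries and $m=o(n^{2/3})$, they showed that a linear projection of a variational EB posterior merges with that of the oracle posterior only in approximate contrast directions. Fan, Shen, Wang and Wu (2026) treated estimation of the prior for general designs, rather than comparison of posteriors. For Gaussian designs, our threshold is the compressed-sensing threshold of Wu and Verdú (2012).

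Section 2 fixes notation. Section 3 reduces the comparison to one about model size and solves the orthogonal case. Section 4 treats general designs, and Section 5 discusses what remains. Standard inequalities, labeled (A1)–(A5), are stated in the Appendix.

## 2. Preliminaries

### 2.1. Notation

Let $Y=\alpha\mathbf 1+X\beta+\varepsilon$, where $\varepsilon\sim N(0,\phi^{-1}I)$, the $n\times m$ matrix $X$ has centered columns $x_j$, and $\alpha$ has a flat prior. A model is a set $\gamma\subset\{1,\dots,m\}$, with indicators $\gamma_j$, size $K=|\gamma|$ and marginal likelihood $f_\gamma=f_\gamma(Y)$. Given an inclusion probability $t$, the $\gamma_j$ are independent Bernoulli$(t)$. The likelihood of $t$ is then

$$L(t)=\sum_\gamma t^{|\gamma|}(1-t)^{m-|\gamma|}f_\gamma .$$

Write $\Pi_t$ for the posterior of $\gamma$ given $t$. The EB posterior is $\Pi_{\hat p}$, where $\hat p$ maximizes $L$ on $[0,1]$.

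The FB analysis gives $t$ a fixed density $\pi(\cdot)$, continuous and strictly positive on $[0,1]$. Its posterior is $\Pi_F$, with expectation $E_F$, and $L_F=\int L(t)\pi(t)\,dt$. Put

$$\mathrm{KL}(t)=\mathrm{KL}(\Pi_F\,\Vert\,\Pi_t).$$

The two analyses share the posterior of $\beta$ given $\gamma$, so this is also the divergence between the joint posteriors.

Let $P_t$ and $E_t$ refer to the joint law of $(\gamma,\beta,Y)$ when $\gamma$ is drawn with inclusion probability $t$ and $\beta$ is drawn from its prior. Following Scott and Berger, EB is *KL-convergent in probability* if $\mathrm{KL}(\hat p)\to0$ in $P_p$-probability for every $p\in(0,1)$. Limits are taken as $m\to\infty$, with $n$ and $X$ depending on $m$. Positive constants $c,C$ may depend on $p$ and $\pi(\cdot)$, and may change from line to line.

### 2.2. Priors for model-specific parameters

Under *independent normal priors*, $\phi$ is known and the included coefficients are independent $N(0,\tau_j^2/\phi)$. The $\tau_j>0$ are arbitrary and may depend on $m$. Absorb $\tau_j$ into $x_j$, rescale so that $\phi=1$, and project $Y$ on the column space of $X$. This leaves all posteriors unchanged, so we may assume that $n\le m$ and

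$$Y\mid\gamma\sim N(0,\Sigma_\gamma),\qquad \Sigma_S=I+X_SX_S'.$$

For a set $S$ of variables put $M_S=(I+X_S'X_S)^{-1}$ and $H_S=I-M_S=X_S'\Sigma_S^{-1}X_S$. Let $H$ be $H_S$ for the full model. The design enters our results through

$$d_m(p)=\frac1m E_p\operatorname{tr}M_\gamma,\qquad \nu=\max\{1,\operatorname{tr}H^2\}\le m .$$

Here $M_\gamma$ is the posterior covariance of $\beta_\gamma$ given $\gamma$, and $\nu$ is an effective rank. By eigenvalue interlacing, adding a variable to $S$ increases $\operatorname{tr}M_S$ by an amount in $[0,1]$, and it does not decrease $\operatorname{tr}H_S$ or $\operatorname{tr}H_S^2$. In particular, $d_m$ is nondecreasing and 1-Lipschitz, with $d_m(0)=0$.

Under *$g$-priors* [Zellner (1986)], $X$ has full column rank, $(\alpha,\phi)$ has prior $1/\phi$, and $\beta_\gamma\sim N(0,g\phi^{-1}(X_\gamma'X_\gamma)^{-1})$. The default choice is $g=n$. The prior of Zellner and Siow (1980) takes $n/g\sim\chi^2_1$.

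## 3. Theoretical comparison of Bayes and empirical Bayes

### 3.1. Reduction to model size

Let $b_t(k)$ be the Binomial$(m,t)$ probabilities, and let $b_F(k)=\int b_t(k)\pi(t)\,dt$. Since $(m+1)b_F(k)$ is the mean of $\pi(\cdot)$ under a Beta$(k+1,m-k+1)$ law,

$$(m+1)b_F(k)=\pi(k/m)+o(1)\quad\text{uniformly in }k. \tag{1}$$

Next, $b_t(k)=b_{k/m}(k)e^{-D_t(k)}$, where $D_t(k)$ is $m$ times the KL divergence of Bernoulli$(k/m)$ from Bernoulli$(t)$. The Pinsker and chi-squared bounds give

$$\frac{2(k-mt)^2}{m}\le D_t(k)\le\frac{(k-mt)^2}{mt(1-t)}. \tag{2}$$

With $v=k(m-k)/m$, Stirling's formula gives

$$b_{k/m}(k)\asymp(1+v)^{-1/2},\qquad b_{k/m}(k)\sim(2\pi v)^{-1/2}\ \text{ as }v\to\infty. \tag{3}$$

Put $U_t(k)=\log\{b_F(k)/b_t(k)\}$. By Bayes' theorem,

$$\frac{\Pi_F(\gamma)}{\Pi_t(\gamma)}=e^{U_t(K)}\frac{L(t)}{L_F},\qquad \frac{L(t)}{L_F}=E_Fe^{-U_t(K)}, \tag{4}$$

and hence

$$\mathrm{KL}(t)=E_FU_t(K)+\log E_Fe^{-U_t(K)}. \tag{5}$$

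For fixed $p\in(0,1)$ we have $b_F(k)\ge cm^{-1/2}b_p(k)$ for all $k$, so

$$L_F\ge cm^{-1/2}L(p). \tag{6}$$

By (5), a common factor in the ratio of the priors, such as $m^{-1/2}$, has no effect. What matters is the variation of that ratio over plausible model sizes. The following lemma holds for any marginal likelihoods.

**Lemma 3.1.** *Suppose that $T=T(Y)$ satisfies $T/m\to p\in(0,1)$ and $E_F(K-T)^2=o(m)$. Then $\mathrm{KL}(\hat p)\to0$. The same holds with all limits taken in probability.*

*Proof.* By passing to subsequences, it suffices to treat deterministic data. Write $U_t=\log\kappa+D_t$, where $\kappa(k)=b_F(k)/b_{k/m}(k)$, and let $\kappa_0=\pi(p)\{2\pi p(1-p)/m\}^{1/2}$.

By (1) and (3), $\kappa(k)/\kappa_0\to1$ when $k/m\to p$, and $cm^{-1/2}\le\kappa/\kappa_0\le C$ always. Also $\Pi_F(|K/m-p|>\eta)=o(1/m)$ for each $\eta>0$. Thus $E_F|\kappa_0/\kappa-1|\to0$ and $E_F|\log(\kappa/\kappa_0)|\to0$. By (4),

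$$\kappa_0L(t)/L_F=E_Fe^{-D_t(K)}+o(1)\quad\text{uniformly in }t\in[0,1].$$

At $t=T/m$ the right side tends to 1, by (2). It therefore tends to 1 at the maximizer $\hat p$ as well. The lower bound in (2) now forces $m\hat p-T=o(\sqrt m)$, and the upper bound gives $E_FD_{\hat p}(K)\to0$. Substitution in (5) completes the proof. ∎

### 3.2. An orthogonal example

For an orthogonal design with known $\phi$ and independent coefficient priors of any form, $f_\gamma=f_\varnothing\prod_{j\in\gamma}B_j$ with $0<B_j<\infty$. Suppose $0<\hat p<1$, and let $w_j=\hat pB_j/(1-\hat p+\hat pB_j)$ be the EB inclusion probabilities. The likelihood equation is $\sum w_j=m\hat p$. Define

$$N=m\hat p(1-\hat p),\qquad V=\sum_jw_j(1-w_j),\qquad J=\sum_j(w_j-\hat p)^2=N-V .$$

Then $J$ is the observed information for $\operatorname{logit}p$, and $r=V/N$ is the fraction of missing information of Dempster, Laird and Rubin (1977).

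**Theorem 3.2.** *For any sequence of such data sets with $J\to\infty$,*

$$\mathrm{KL}(\hat p)=\frac12\Big\{\frac r{1-r}+\log(1-r)\Big\}+o\Big(\frac1{1-r}\Big).$$

*In particular, $\mathrm{KL}(\hat p)\to0$ if and only if $r\to0$.*

*Proof.* Write $t=\hat p$ and $q=1-t$. By symmetry assume $t\le1/2$. Parametrize the inclusion probability as $t+tqu$, where the range of $u$ contains $[-1,1]$. Then

$$L(t+tqu)/L(t)=\prod_j\{1+u(w_j-t)\}.$$

The logarithm of this product is concave, and equals $-Ju^2/2+O(J|u|^3)$ for $|u|\le1/2$. As a function of $x=u\sqrt J$, the product therefore tends to $e^{-x^2/2}$, and by concavity it is at most $Ce^{-|x|}$. Consequently

$$L_F/L(t)\sim\pi(t)\,tq\,(2\pi/J)^{1/2}, \tag{7}$$

and the FB posterior of $x$ tends to $N(0,1)$ with uniformly exponential tails.

Given $u$ and $Y$, the $\gamma_j$ are independent, with means

$$w_j+\frac{u\,w_j(1-w_j)}{1+u(w_j-t)} .$$

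For $|u|\le1/2$, the size $K$ thus has mean $mt+uV\{1+O(|u|)\}$ and variance $V\{1+O(|u|)\}$.

For all $u$, its mean is at most $mt(1+|u|)$. For $u\le0$ this follows from monotonicity. For $u>0$ it follows from $L'\le0$, which says that the posterior mean of $K$ is at most its prior mean. Hence the region $|u|>1/2$ contributes $O(N^ie^{-c\sqrt J})$ to $E_F|K-mt|^i$ for $i\le4$.

Put $\Delta=(K-mt)/N$. Since $V+V^2/J=VN/J$, we obtain

$$E_F\Delta^2=\frac V{NJ}+o(1/J),\qquad E_F\Delta^4=O(J^{-2}).$$

Taylor's theorem and (2) give $|D_t(K)-N\Delta^2/2|\le CN|\Delta|^3$. Therefore

$$E_FD_t(K)=V/(2J)+o(N/J).$$

By (3), the quantity $\log b_{K/m}(K)+\frac12\log(2\pi N)$ is $o(1)+O(|\Delta|)$ when $|\Delta|\le1/2$, and is $O(\log N+|\Delta|)$ otherwise. Its expectation is thus $o(N/J)$. Finally, (1) gives $E_F\log b_F(K)=\log\{\pi(t)/m\}+o(1)$.

Inserting these estimates and (7) in (5) yields $V/(2J)+\frac12\log(J/N)+o(N/J)$, as claimed. ∎

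The theorem makes no sampling assumption and allows $\hat p\to0$. It thus covers sparse problems, and the formula can be evaluated from EB output alone. The variance inflation behind it is familiar from Kass and Steffey (1989). At $r=1/2$ the formula gives $(1-\log2)/2$, the constant found by Scott and Berger in their normal-means Example 2.

For an orthogonal $g$-prior with known $\phi$ and fixed $g$, the law of large numbers under $P_p$ gives $\hat p\to p$ and

$$r\to\int\frac{\varphi_0\varphi_1}{(1-p)\varphi_0+p\varphi_1}\in(0,1),$$

where $\varphi_0$ and $\varphi_1$ are the $N(0,1)$ and $N(0,1+g)$ densities. The divergence then has an explicit positive limit.

## 4. Results for variable selection

### 4.1. A sharp threshold for arbitrary designs

Sections 4.1–4.5 assume independent normal priors, normalized as in Section 2.2.

**Theorem 4.1.** *Fix $p\in(0,1)$ and any sequence of designs. Under $P_p$ the following hold.*

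*(a) If $d_m(p')\to0$ for some $p'>p$, then $\mathrm{KL}(\hat p)\to0$ in probability.*

*(b) If $\liminf d_m(p)>0$, then for each $\eta>0$ there is $c>0$ such that, for all large $m$, with probability at least $1-\eta$,*

$$\inf_{0\le t\le1}\mathrm{KL}(t)\ge c\,\frac m\nu\qquad\text{and}\qquad\inf_{0\le t\le1}\mathrm{TV}(\Pi_F,\Pi_t)\ge c .$$

*(c) Always $\mathrm{KL}(p)=O_P(m/\nu)$. If $\nu/\log m\to\infty$, then also $\mathrm{KL}(\hat p)=O_P(m/\nu)$.*

Here TV is total-variation distance. The infimum in (b) is taken after seeing the data, so it covers every estimator of $p$, as well as the true value.

Every subsequence has a further subsequence along which $d_m$ converges uniformly, say to $d$. Let $p^*$ be the largest zero of $d$. Along that subsequence, (a) applies to all $p<p^*$ and (b) to all $p>p^*$.

**Corollary 4.2.** *EB is KL-convergent in probability if and only if $\operatorname{tr}(I+X'X)^{-1}=o(m)$.*

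*Proof.* The condition says that $d_m(1)\to0$, in which case (a) applies to every $p$. Otherwise $d_m(1)\ge2\delta>0$ along a subsequence. Then $d_m(1-\delta)\ge\delta$, and (b) applies to $p=1-\delta$. ∎

**Example 1.** Let $X$ have independent $N(0,g_m/n)$ entries, and condition on $X$. If $n/m\to\delta\in(0,\infty)$ and $g_m\to\infty$, however slowly, the Marchenko–Pastur law gives $d_m(p)\to(p-\delta)_+$. The posteriors then merge for $p<\delta$, and their divergence is of exact order 1 for $p>\delta$. If instead $\log m\ll n\ll m$ and $g_m\ge1$, then $\nu\sim n$ and the divergence is of exact order $m/n$.

**Example 2.** If the columns come in identical pairs, then $d_m(p)\ge p^2/2$. Merging fails for every $p$, whatever the sample size and signal strength.

### 4.2. Information about the inclusion probability

We first show that $\nu$ measures the information about $p$. Let $\mathcal I(t)$ be the Fisher information of $Y$ for $t$, and define the leverages

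$$h_j=(H_{\gamma\cup\{j\}})_{jj},\qquad\text{so that}\qquad 1-h_j=\big(1+x_j'\Sigma_{\gamma\setminus\{j\}}^{-1}x_j\big)^{-1}.$$

Note that $h_j$ does not depend on $\gamma_j$.

**Lemma 4.3.** *For every design and every $t\in(0,1)$:*

*(i) $Z=\sum_j(\gamma_j-t)h_j$ satisfies $E_tZ^2\le(1-t)\nu$;*

*(ii) $\mathcal I(t)\le4\nu/\{t^2(1-t)\}$.*

*Moreover, (iii) there is an estimator $\tilde p$ with $P_t(|\tilde p-t|>x)\le Ce^{-c\nu x^2}$ for all $t\in[0,1]$ and $x>0$.*

*Proof.* (i) Let $q=1-t$. The $j$th diagonal term of $E_tZ^2$ is $qE_t\gamma_jh_j^2$.

For $i\ne j$, put $M=M_{\gamma\cup\{i,j\}}$. By the Schur complement formula, switching $\gamma_i$ from 0 to 1 changes $h_j$ by $-M_{ij}^2/M_{ii}$. Integrating first over $\gamma_i$ and $\gamma_j$, the $(i,j)$ term of $E_tZ^2$ is

$$t^2q^2E_t\frac{M_{ij}^4}{M_{ii}M_{jj}}\le t^2q^2E_tM_{ij}^2=q^2E_t\gamma_i\gamma_j(H_\gamma)_{ij}^2 .$$

The sum of all terms is at most $qE_t\operatorname{tr}H_\gamma^2\le q\nu$.

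(ii) The derivative $L'(t)$ is the prior mean of $\sum_j(f_{\gamma\cup\{j\}}-f_{\gamma\setminus\{j\}})$. Split the $j$th term with weights $h_j$ and $1-h_j$. This gives

$$\frac{L'(t)}{L(t)}=E_t\Big[\frac Z{tq}+\frac{Z_1}t\,\Big|\,Y\Big],\qquad Z_1=\sum_{j\in\gamma}(1-h_j)(1-\rho_j),\quad\rho_j=\frac{f_{\gamma\setminus\{j\}}}{f_\gamma}.$$

Fix $\gamma$ and put $v_j=\Sigma_\gamma^{-1/2}x_j$. After whitening, $\rho_j$ is the density of $N(0,I-v_jv_j')$ relative to $N(0,I)$. A Gaussian integral gives

$$E(\rho_i\rho_j\mid\gamma)=(1-x)^{-1/2},\qquad x=(v_i'v_j)^2=(H_\gamma)_{ij}^2\le h_ih_j .$$

So for all $i,j\in\gamma$, including $i=j$,

$$(1-h_i)(1-h_j)\operatorname{Cov}(\rho_i,\rho_j\mid\gamma)\le(1-h_i)(1-h_j)\frac x{1-x}\le x .$$

Thus $E_tZ_1^2\le\nu$, and (ii) follows from (i) and Jensen's inequality.

(iii) The claim is trivial if $\operatorname{tr}H^2<1$. Otherwise we use a quadratic estimator of the kind studied by Rao (1971). Let $\Sigma=I+XX'$ and $Q=|X'\Sigma^{-1}Y|^2$. Then $E_tQ=E_0Q+t\nu$.

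Also, $Q$ is a quadratic form in $(\beta,\varepsilon)$ whose matrix has the same nonzero eigenvalues as $H$. Its operator norm is therefore at most 1, and its squared Frobenius norm is $\nu$. Apply (A2) to $(Q-E_0Q)/\nu$, and truncate this estimator to $[0,1]$. ∎

Set $s=m/\sqrt\nu\ge\sqrt m$. We record two consequences of the lemma. The event $\mathcal A=\{|\tilde p-p|\le R/\sqrt\nu\}$ has $P_p$-probability near 1 for large $R$, and

$$P_t(\mathcal A)\le C_Re^{-c\nu(t-p)^2}. \tag{8}$$

For $0<a\le(1-p)/2$, let $\Lambda_a=[p,p+a/\sqrt\nu]$, and let $\bar L$ be the average of $L$ over $\Lambda_a$. Since $\int|L'(t)|\,dy\le\mathcal I(t)^{1/2}$,

$$\int|L(t)-L(p)|\,dy\le Ca\quad(t\in\Lambda_a),\qquad P_p\{\bar L<L(p)/2\}\le Ca. \tag{9}$$

**Lemma 4.4.** *Under $P_p$, both $\sqrt\nu\,L_F/L(p)$ and its reciprocal are $O_P(1)$, and $E_F(K-mp)^4=O_P(s^4)$.*

*Proof.* The reciprocal is controlled by (9), because $L_F\ge ca\nu^{-1/2}\bar L$. For any $\Psi(\gamma,Y)\ge0$ and any event $\mathcal A$ determined by $Y$,

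$$E_p\Big[1_{\mathcal A}\frac{L_F}{L(p)}E_F\Psi\Big]=\int E_t[1_{\mathcal A}\Psi]\,\pi(t)\,dt. \tag{10}$$

For $\Psi=1$, (8) bounds the right side by $C_R\nu^{-1/2}$. For $\Psi=(K-mp)^4$, Cauchy–Schwarz bounds the integrand by $C\{m^2+m^4(t-p)^4\}P_t(\mathcal A)^{1/2}$. The integral is then at most $C_Rs^4\nu^{-1/2}$. Markov's inequality finishes the proof. ∎

### 4.3. Below the threshold

The task is to estimate $K$ to within $o(\sqrt m)$, although far more than $\sqrt m$ variables may be misclassified. We use the minimum *value* of a best-subset criterion. Each variable can change this value by at most 1, and we show that most included variables contribute almost exactly 1.

*Proof of Theorem 4.1(a).* We first prove that

$$E_p\operatorname{Var}_p(K\mid Y)=o(m). \tag{11}$$

Let $q=1-p$. Fix $0<\eta\le(p'-p)/2$ and put $\lambda=\eta^2$. For $u,v\in[0,\eta]$, label the variables independently of each other and of everything else. Each is *added* with probability $u$, *erased* with probability $v$, and *unchanged* otherwise. Let $A$ and $B$ be the added and erased sets. With fresh standard normal variables $\xi_j$, define

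$$Y^+=Y+\sum_{j\in A}\xi_jx_j,\qquad\Phi=\min_{S\supset B}\big\{|S|+\lambda\operatorname{dist}(Y^+,\operatorname{span}X_S)^2\big\}.$$

Taking $S$ to be the full model shows that $\Phi\le m$. Since $\Phi$ depends only on $Y$ and independent randomization, the left side of (11) is at most $\operatorname{Var}(\Phi-K)$. Let $\mu(u,v)=E\Phi$, which is a polynomial in $u$ and $v$.

*Step 1: the mean.* The set $\Gamma=\gamma\cup A\cup B$ contains each variable independently with probability $p+q(u+v)\le p'$. Taking $S=\Gamma$ gives $\Phi\le|\Gamma|+\lambda|\varepsilon|^2$, and $E|\varepsilon|^2\le m$.

For a lower bound, fix a large $R$. With probability at least $1-(1+R)d_m(p')/\lambda$, at most $\lambda m$ eigenvalues of $X_\Gamma'X_\Gamma$ are $\le R$. Condition on $\gamma$ and labels for which this holds.

Let $S\supset B$ have $|S|\le|\Gamma|-2\lambda m$, and let $P$ project onto $(\operatorname{span}X_S)^\perp$. Because $PX_B=0$, the covariance of $PY^+$ dominates $P\Sigma_\Gamma P$. By interlacing, this matrix has at least $\lambda m$ eigenvalues exceeding $R$. By (A5), for $R$ large enough,

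$$\Pr(\lambda|PY^+|^2\le m)\le\{e/(\lambda^2R)\}^{\lambda m/2}\le4^{-m}.$$

A union bound shows that, outside probability $2^{-m}$, no such $S$ attains the minimum. In that case $\Phi>|\Gamma|-2\lambda m$. For large $m$, uniformly in $u$ and $v$, we conclude that

$$|\mu(u,v)-m\{p+q(u+v)\}|\le3\lambda m. \tag{12}$$

*Step 2: individual variables.* Fix $\varepsilon$ and everything associated with variables other than $j$. Let $\Phi_j$ be the value of $\Phi$ when $j$ is erased. It does not depend on the coefficient of $x_j$.

If $j$ is not erased and $x_j$ has total coefficient $z$ in $Y^+$, then $\Phi=\Phi_j-V_j(z)$ with $0\le V_j(z)\le1$. Indeed, erasure restricts the minimization, and $j$ can be inserted in any $S$ at a cost of at most 1.

For $i=0,1,2$, let $a_{ij}=EV_j(\sqrt i\,\xi)$, where $\xi$ is an independent standard normal and the expectation is over all randomness. Differentiating the label probabilities gives

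$$\partial_v\mu=\sum_j(qa_{0j}+pa_{1j}),\qquad\partial_v\mu-\partial_u\mu=\sum_j(qa_{1j}+pa_{2j}).$$

By (12), both $\partial_u\mu$ and $\partial_v\mu$ have average $qm+O(\eta m)$ over $[0,\eta]^2$. The second identity shows that $\sum_ja_{1j}$ has average $O(\eta m)$. The first then shows the same for $\sum_j(1-a_{0j})$. We can therefore choose $(u,v)$ so that

$$\sum_j\{q(1-a_{0j})+pa_{1j}\}\le C\eta m. \tag{13}$$

*Step 3: the variance.* Apply the Efron–Stein inequality (A1), with one block for $\varepsilon$ and one block for each variable.

The gradient of $\Phi$ in $\varepsilon$ has squared norm at most $4\lambda\Phi\le4\lambda m$ almost everywhere. By the Gaussian Poincaré inequality, the first block contributes at most $4\lambda m$.

Up to a term not involving block $j$, the difference $\Phi-K$ equals $1-\gamma_j-V_j\in[-1,1]$, with $V_j=0$ under erasure. The second moment of this quantity is at most $u+v+q(1-a_{0j})+pa_{1j}$. By (13), $\operatorname{Var}(\Phi-K)\le C\eta m$. Since $C$ does not depend on $\eta$, (11) follows.

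*Step 4: passage to full Bayes.* We have $\operatorname{tr}H\ge E_{p'}\operatorname{tr}H_\gamma=m\{p'-d_m(p')\}$, so $\nu\ge cm$. Lemma 4.4 then gives $E_F(K-mp)^4=O_P(m^2)$.

Let $T=E_p(K\mid Y)$, so that $T-mp=O_P(\sqrt m)$. On $\{|K-mp|\le R\sqrt m\}$, (4) and (6) give $\Pi_F\le C_R\Pi_p$. By (11), this set contributes $o_P(m)$ to $E_F(K-T)^2$. Its complement contributes at most $R^{-2}O_P(m)$, uniformly in $R\ge1$, by the fourth-moment bound. Hence $E_F(K-T)^2=o_P(m)$, and Lemma 3.1 applies. ∎

### 4.4. Above the threshold

A large posterior variance of $K$ does not suffice for the converse, since $U_t$ can take the same value at two distant sizes. We need to show that no short interval carries much mass.

The proof finds a set of variables that become independent once suitable extra information is revealed. It uses column selection by Pietsch factorization, as in Tropp (2009). It also uses a splitting of Gaussian noise that appears in Bauerschmidt and Bodineau (2019) and, for regression, in Fan, Guan, Shen and Wu (2023).

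**Lemma 4.5.** *If $\liminf d_m(p)>0$, then*

$$\lim_{\theta\to0}\limsup_{m\to\infty}E_p\sup_{\mathcal K}\Pi_p(K\in\mathcal K)=0,$$

*where the supremum is over intervals $\mathcal K$ of length $\theta\sqrt m$.*

*Proof.* Choose $0<\delta<1-p$ with $d_m(p)\ge3\delta$ for large $m$, and put $p_1=p-2\delta$. Then $p_1\ge d_m(p_1)\ge\delta$.

Assign the variables independently to disjoint sets $A_1$, $A_2$ and $B$ with probabilities $p_1$, $\delta$ and $2\delta$, leaving the rest unassigned. Let $\gamma$ contain $A_1\cup A_2$, and let it contain each member of $B$ independently with probability $1/2$. This gives $\gamma$ its law under $P_p$.

*Step 1: many columns are short.* Put $z_j=\Sigma_{A_1}^{-1/2}x_j$, and compute the leverages with $A_1$ in place of $\gamma$. By (A1),

$$\sum_{j\in A_1}(1-h_j)=\operatorname{tr}M_{A_1}=md_m(p_1)+O_P(\sqrt m).$$

By Lemma 4.3(i), $\sum_j\{1_{A_1}(j)-p_1\}(1-h_j)=O_P(\sqrt m)$. Combining these,

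$$\sum_{j\notin A_1}\frac1{1+|z_j|^2}=\frac{1-p_1}{p_1}\,md_m(p_1)+O_P(\sqrt m).$$

For a suitable constant $C_0$, the set $G=\{j\notin A_1:|z_j|^2\le C_0\}$ therefore has at least $cm$ elements with probability tending to 1. The same is then true of $G\cap B$.

*Step 2: a submatrix of bounded norm.* Given $A_1$, each $j\in G$ belongs to $A_2$ independently with probability $\delta'=\delta/(1-p_1)$. By (A3),

$$E\sup_{|u|\le1}\Big\{\delta'\sum_{j\in G}|z_j'u|-\sum_{j\in G\cap A_2}|z_j'u|\Big\}\le C\sqrt m .$$

Let $\Omega=I+\sum_{j\in A_2}z_jz_j'$. If $u'\Omega u\le1$, then $|u|\le1$ and $\sum_{j\in A_2}|z_j'u|\le\sqrt m$. Fix $\eta>0$. By Markov's inequality, with probability at least $1-\eta$ the vectors $\tilde x_j=\Omega^{-1/2}z_j$ satisfy

$$\sum_{j\in G}|\tilde x_j'u|\le C_1\sqrt m\,|u|\quad\text{for all }u,$$

where $C_1$ depends on $\eta$. Apply (A4) to the columns in $G\cap B$. With probability at least $1-\eta-o(1)$ we obtain a set $B'\subset B$, determined by $(A_1,A_2,B)$, such that $|B'|\ge cm$ and $\|\tilde X_{B'}\|\le C_2$.

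*Step 3: conditional independence.* Reveal $(A_1,A_2,B)$, together with $(\gamma_j,\beta_j)$ for $j\in B\setminus B'$. Subtract the revealed signal from $Y$ and multiply by $\Omega^{-1/2}\Sigma_{A_1}^{-1/2}$. With the coefficients in $A_1\cup A_2$ integrated out, the result is $\tilde X_{B'}\beta_{B'}+N(0,I)$.

On an enlarged probability space, this observation can be generated in two stages, with independent noises:

$$\zeta=\beta_{B'}+N(0,C_2^{-2}I),\qquad\text{then}\qquad\tilde X_{B'}\zeta+N\big(0,\,I-C_2^{-2}\tilde X_{B'}\tilde X_{B'}'\big).$$

Reveal $\zeta$ also. Given $Y$ and all revealed quantities, the $\gamma_j$ with $j\in B'$ are independent Bernoulli$(w(\zeta_j))$, for a fixed function $w$ with values in $(0,1)$. All other indicators are known.

The $\zeta_j$ are independent and identically distributed, so $\sum w(\zeta_j)\{1-w(\zeta_j)\}\ge c_\eta m$ with probability tending to 1. By (A5), each interval $\mathcal K$ then has conditional probability at most $C_\eta(\theta+m^{-1/2})$.

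Averaging over the revealed quantities bounds the expectation in the lemma by $\eta+C_\eta\theta+o(1)$. Let $\theta\to0$ and then $\eta\to0$. ∎

*Proof of Theorem 4.1(b).* By a subsequence argument we may assume that $\nu/m$ converges. We first find constants $c_1,\theta>0$ and a data-dependent law $\Pi_*$ such that, with probability at least $1-\eta/2$ for large $m$,

$$\Pi_F\ge c_1\Pi_*,\qquad\Pi_*(K\in\mathcal K)\le\tfrac14\ \text{ for all intervals }\mathcal K\text{ of length }\theta s. \tag{14}$$

If $\lim\nu/m>0$, take $\Pi_*=\Pi_p$. By (4), $\Pi_F/\Pi_p\ge cm^{-1/2}L(p)/L_F$. So (14) follows from Lemmas 4.4 and 4.5.

If $\nu/m\to0$, let $\Pi_*$ be the posterior of $\gamma$ when the inclusion probability $t$ is uniform on $\Lambda_a$. Then $\Pi_F\ge ca\nu^{-1/2}(\bar L/L_F)\Pi_*$. For small $a$, the first part of (14) follows from (9) and Lemma 4.4.

For the second part, work under this uniform prior and let $\mathcal K$ depend on $Y$. Since $s/\sqrt m\to\infty$, we have $|K-mt|\le\theta s$ with probability tending to 1. By (9), the law of $(t,Y)$ is within total variation $Ca$ of the law under which $Y\sim P_p$ independently of $t$. Hence

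$$\Pr(K\in\mathcal K)\le Ca+3\theta/a+o(1).$$

This bounds the mean of $\sup_{\mathcal K}\Pi_*(K\in\mathcal K)$. Replacing the law of $Y$ by $P_p$ adds at most $Ca$. Taking $\theta=a^2$ with $a$ small proves (14).

Now put $x=\theta^2m/(16\nu)\ge\theta^2/16$. For each $t\in(0,1)$, the second differences of $-\log b_t(k)$ are

$$\log(1+1/k)+\log\{1+1/(m-k)\}\ge2/m .$$

Any set $\{k:|\log b_t(k)-\ell|\le2x\}$ therefore lies in two intervals, each of length at most $1+\sqrt{4xm}\le\theta s$.

Next, $\log b_F(K)$ is within $x$ of a constant on a set of $\Pi_*$-mass at least $3/4$, with probability tending to 1. If $\nu/m\to0$, this holds for all $K$ by (1), because $x\to\infty$. Otherwise it holds on $\{|K-mp|\le m^{2/3}\}$, by (1) and the continuity of $\pi(\cdot)$. Together with (14), these facts give

$$\Pi_F\{|U_t(K)-\ell|>x\}\ge c_1/4\qquad\text{for all }t\in(0,1),\ \ell\in\mathbb R. \tag{15}$$

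By (4), $\mathrm{TV}(\Pi_F,\Pi_t)=\frac12E_F|1-e^{\ell-U_t}|$ for some $\ell$. By (15), this is at least $c_1(1-e^{-x})/8$.

For the divergence, let $W=U_t-E_FU_t$, let $W_-$ be its negative part, and put $y=E_FW_-=\frac12E_F|W|$. By (15), $y\ge c_1x/8$. Since $e^{-W}\ge1-W+(e^{W_-}-1-W_-)$, Jensen's inequality and (5) give

$$\mathrm{KL}(t)=\log E_Fe^{-W}\ge\log(e^y-y)\ge c\min(y,y^2).$$

The last expression is at least a positive multiple of $m/\nu$. At $t\in\{0,1\}$ the divergence is infinite, and the bound on TV extends by continuity. ∎

### 4.5. The size of the discrepancy

*Proof of Theorem 4.1(c).* By (1) and (3), $U_t(k)\le D_t(k)-\frac12\log m+C$. Thus (2) and (4)–(6) give

$$\mathrm{KL}(t)\le\frac{E_F(K-mt)^2}{mt(1-t)}+\log\frac{L(t)}{L(p)}+C .$$

Lemma 4.4 now settles the case $t=p$. For $t=\hat p$ it suffices to prove that

$$\hat p-p=O_P(\nu^{-1/2}),\qquad L(\hat p)/L(p)=O_P(1). \tag{16}$$

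Take $\mathcal A$ as in (8). Then $\int_{\mathcal A}|L'(t)|\,dy\le\{\mathcal I(t)P_t(\mathcal A)\}^{1/2}$. On an interval, $\sup L$ is at most the value at one endpoint plus the integral of $|L'|$. So for $z\ge0$, Lemma 4.3(ii) and (8) give

$$\int_{\mathcal A}\sup\big\{L(t):p/2\le t\le(1+p)/2,\ |t-p|\ge z/\sqrt\nu\big\}\,dy\le C_Re^{-cz^2}.$$

For the remaining $t$, write $L(t)=\sum_kb_t(k)\bar f_k$, where $\bar f_k$ is the average of $f_\gamma$ over models of size $k$. By (3), $\bar f_k\le C\sqrt m\,L(k/m)$. Also $b_t(k)\le b_{p/2}(k)$ when $t\le p/2\le k/m$. Hence

$$\sup_{t\le p/2}L(t)\le L(p/2)+C\sqrt m\sum_{k\le mp/2}L(k/m).$$

The integral of the right side over $\mathcal A$ is at most $C_Rm^{3/2}e^{-c\nu}$, which tends to 0. The range $t\ge(1+p)/2$ is treated in the same way.

Each of these integrals is the $P_p$-expectation of $1_{\mathcal A}\sup L(t)/L(p)$ over the corresponding range of $t$. Since $L(\hat p)\ge L(p)$, Markov's inequality yields (16). ∎

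### 4.6. Default $g$-priors

Under $g$-priors the coefficients are dependent and $\phi$ is unknown, so a different estimator of $K$ is needed. Let $\mathrm{VIF}_j=(X'X)_{jj}\{(X'X)^{-1}\}_{jj}$ be the variance inflation factor of variable $j$.

**Theorem 4.6.** *Use the $g$-prior with $g=n$, or the Zellner–Siow prior. Suppose that $n-m\to\infty$ and that, for some $\theta>0$, $\mathrm{VIF}_j\le n^{1-\theta}$ for all but $o(m)$ variables. Then EB is KL-convergent in probability, whatever the true $\alpha$ and $\phi$.*

*Proof.* Integrating out $(\alpha,\phi)$ shows that $f_\gamma$ is, up to a factor free of $\gamma$, the density of the direction of $Y-\bar Y\mathbf 1$. We may therefore treat this direction as the data and set $\phi=1$. Let $G$ be the set of variables satisfying the VIF bound, and let $\delta=\theta/16$.

Choose a bounded, compactly supported function $W$ that equals 1 on $[-1,1]$ and satisfies $\int x^iW(x)\,dx=0$ for $0\le i<i_0$, where $3\delta i_0>4$. A suitable polynomial on $(1,2]$ achieves this. Let $t_j$ be the usual $t$-statistics of the full model, which depend only on the direction. Define

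$$W_j=W(t_j/n^{2\delta}),\qquad T_0=\sum_{j\in G}(1-W_j),\qquad T=\frac m{|G|}T_0 .$$

Condition on $\gamma$. The residual standard deviation $\hat\sigma$ depends only on $\varepsilon$, and has $n-m-1\to\infty$ degrees of freedom. Outside an event whose probability is smaller than any power of $1/n$, uniformly in $\gamma$,

$$n^{-\delta}\le\hat\sigma\le n^\delta,\qquad g\ge n^{1-4\delta},\qquad W_j=1\ \text{ for all }j\notin\gamma .$$

When these hold, $T_0-|\gamma\cap G|=-\sum_{j\in\gamma\cap G}W_j$.

Condition further on $g$ and $\varepsilon$ satisfying the first two bounds. Fix $j\in\gamma\cap G$. Given the other coefficients, $\beta_j$ is normal with variance $g/(X'X)_{jj}$, and all $t_i$ with $i\ne j$ are fixed. Thus $t_j/n^{2\delta}$ is conditionally normal, with standard deviation

$$(g/\mathrm{VIF}_j)^{1/2}/(n^{2\delta}\hat\sigma)\ge n^{3\delta}.$$

The conditional mean of $|W_j|$ is therefore $O(n^{-3\delta})$. By Taylor expansion of the normal density and the vanishing moments, the conditional mean of $W_j$ is $O(n^{-3\delta i_0})$.

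Now expand the fourth power of $\sum_{j\in\gamma\cap G}W_j$. Terms in which some index occurs exactly once contribute $O(m^4n^{-3\delta i_0})=o(1)$ in expectation. There are $O(m^2)$ other terms, each contributing $O(n^{-3\delta})$.

Moreover, $m|\gamma\cap G|/|G|-K$ is a centered linear combination of the $\gamma_j$, with bounded coefficients whose squares sum to $o(m)$. It follows that

$$\sup_{0\le t\le1}E_t(T-K)^4=o(m^2).$$

Hence the event $\mathcal A=\{|T-mp|\le R\sqrt m\}$ has $P_p$-probability near 1 for large $R$, and $P_t(\mathcal A)\le C_R(1+\sqrt m|t-p|)^{-4}$. Apply (10) with $\Psi=(K-T)^2$, together with (6) and Cauchy–Schwarz:

$$E_p[1_{\mathcal A}E_F(K-T)^2]\le C\sqrt m\cdot o(m)\int P_t(\mathcal A)^{1/2}\,dt=o(m).$$

Lemma 3.1 completes the proof. ∎

## 5. Summary

The discrepancy between the EB and FB priors reaches the posterior through uncertainty about model size. If the data determine that size to within $o(\sqrt m)$, the two analyses agree. For independent normal priors, Theorem 4.1 identifies from the design when this happens. Above the threshold, the disagreement cannot be removed by a better estimate of $p$ or by another continuous positive prior on $p$. Under default $g$-priors and the conditions of Theorem 4.6, the infinite expected divergence comes from data sets of vanishing probability.

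Several questions remain. Theorem 4.1 does not decide the single value $p=p^*$, although Corollary 4.2 does not depend on it. The upper bound for $\hat p$ in part (c) requires $\nu\gg\log m$. Exact constants, and sequences with $p\to0$, are treated only for orthogonal designs. For $g$-priors with nonorthogonal designs we have proved a sufficient condition, not a characterization.

## Appendix: Standard inequalities

For (A1) and (A3), see Boucheron, Lugosi and Massart (2013).

**(A1)** For a square-integrable function of independent blocks, the variance is at most the sum over blocks of the expected conditional variance given the other blocks (Efron–Stein). For standard normal $\varepsilon$ and locally Lipschitz $h$, $\operatorname{Var}h(\varepsilon)\le E|\nabla h(\varepsilon)|^2$ (Poincaré).

**(A2)** If $w$ has independent centered entries with sub-Gaussian norms bounded by a fixed constant, then

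$$\Pr(|w'Aw-Ew'Aw|>x)\le2\exp\{-c\min(x^2/\|A\|_{\mathrm{Frob}}^2,\ x/\|A\|)\}.$$

This is the Hanson–Wright inequality [Rudelson and Vershynin (2013)].

**(A3)** For independent Bernoulli variables $\delta_j$ and fixed vectors $z_j$, symmetrization and the contraction principle give

$$E\sup_{|u|\le1}\sum_j(E\delta_j-\delta_j)|z_j'u|\le C\Big(\sum_j|z_j|^2\Big)^{1/2}.$$

**(A4)** Suppose the $k$ columns of $A$ satisfy $\sum_j|a_j'u|\le\Lambda|u|$ for all $u$. Then $A=TD$, where $D$ is diagonal, $\operatorname{tr}D^2=1$ and $\|T\|\le\sqrt{\pi/2}\,\Lambda$ [Pietsch factorization; see Tropp (2009)]. At least $k/2$ columns have $D_{jj}^2\le2/k$, and these form a submatrix of norm at most $\Lambda\sqrt{\pi/k}$.

**(A5)** For $0<x<1$, $\Pr(\chi^2_d\le xd)\le(ex)^{d/2}$. By the Berry–Esseen theorem, a sum of independent Bernoulli variables with total variance $v$ falls in any interval of length $l$ with probability at most $C(1+l)/\sqrt v$.
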